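\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Cartan theorems on fibrewise compactifications]{An elementary proof of Cartan theorems A and B on fibrewise compactifications of coverings of Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brudnyi and Kinzebulatov extended Cartan theorems A and B to coherent-type sheaves on fibrewise compactifications of coverings of Stein manifolds. We give a short self-contained proof of their theorems. Its analytic input consists of the Cauchy transform in one variable, polynomial approximation on boxes and the Neumann series. It uses no factorization of matrices, no topology on sections of a coherent sheaf and no earlier form of theorem A or B.
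\end{abstract}

\maketitle

\section{Introduction}

Function theory on a Stein manifold, that is, on a closed complex submanifold of some $\mathbb C^N$, rests on two statements about a coherent analytic sheaf which go back to K.~Oka and H.~Cartan (see \cite{GrRe}):

\smallskip
(A) global sections generate all its stalks;

(B) its cohomology vanishes in positive degrees.
\smallskip

A.~Brudnyi and D.~Kinzebulatov \cite{BK1} found counterparts of (A) and (B) adapted to the following algebras of functions.

\begin{definition}
Let $p:X\to X_0$ be a regular covering of a connected complex manifold, with deck group $G$. Let $\mathfrak a\subset\ell_\infty(G)$ be a closed unital subalgebra stable under right translations. The algebra $\mathcal O_{\mathfrak a}(X)$ consists of those $f\in\mathcal O(X)$ which are bounded over compact subsets of $X_0$ and for which $g\mapsto f(g\cdot x)$ lies in $\mathfrak a$ for every $x\in X$.
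\end{definition}

\begin{example}
For $\mathfrak a=\ell_\infty(G)$ only the boundedness condition remains. If $X$ is a tube domain, $G=\mathbb Z^n$ acts by real translations and $\mathfrak a$ is the algebra of almost periodic functions on $\mathbb Z^n$, one recovers Bohr's holomorphic almost periodic functions \cite{BK2}.
\end{example}

The theorems of \cite{BK1} concern sheaves on a space $c_{\mathfrak a}X$ obtained by compactifying the fibres of $p$. They are applied in \cite{BK2} to interpolation, divisors and other problems in $\mathcal O_{\mathfrak a}(X)$. Their proof belongs to the theory of Banach-valued analytic sheaves, developed by L.~Bungart \cite{Bu}, J.~Leiterer \cite{Lt} and L.~Lempert \cite{Lemp}, among others. It solves Banach-valued $\bar\partial$-equations on strictly pseudoconvex domains, topologizes modules of sections, amalgamates resolutions by Lempert's method, and finally invokes Leiterer's theorem B. In this paper we prove the same theorems directly, without any of these steps.

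\section{Main results}

Evaluation at points of $G$ defines a map $j$ from $G$ to the maximal ideal space of $\mathfrak a$. The closure $\hat G_{\mathfrak a}$ of $j(G)$ is a compact Hausdorff space, and right translations induce an action of $G$ on it by homeomorphisms.

\begin{definition}[\cite{BK1}]
The \emph{fibrewise compactification} $\bar p:c_{\mathfrak a}X\to X_0$ is the bundle with fibre $\hat G_{\mathfrak a}$ associated with the principal $G$-bundle $p$. Let $\iota:X\to c_{\mathfrak a}X$ be the map induced by $j$. A continuous function $f$ on an open subset of $c_{\mathfrak a}X$ is \emph{holomorphic} if $f\circ\iota$ is. The sheaf of such functions is denoted by $\mathcal O$.
\end{definition}

\begin{definition}[\cite{BK1}]\label{coh}
An $\mathcal O$-module $\mathcal A$ is \emph{coherent} if $c_{\mathfrak a}X$ is covered by open sets $U$ carrying, for each $k\ge1$, an exact sequence
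\[
\mathcal O^{m_k}|_U\to\dots\to\mathcal O^{m_1}|_U\to\mathcal A|_U\to0 .
\]
\end{definition}

Let $X_0$ be Stein and let $\mathcal A$ be a coherent sheaf on $c_{\mathfrak a}X$. The following are Theorems 2.5 and 2.6 of \cite{BK1}.

\begin{theorem}[Cartan A]\label{thmA}
For every $x\in c_{\mathfrak a}X$ the germs of global sections of $\mathcal A$ generate the $\mathcal O_x$-module $\mathcal A_x$.
\end{theorem}

\begin{theorem}[Cartan B]\label{thmB}
$H^q(c_{\mathfrak a}X,\mathcal A)=0$ for every $q\ge1$.
\end{theorem}

We embed $X_0$ in $\mathbb C^N$ and study the direct image of $\mathcal A$ on boxes. Three observations drive the proof. First, a Koszul complex shows that an acyclic sheaf is generated by its sections, with no use of Oka's coherence theorem. Hence generators never have to be glued, and only an additive Cousin problem remains. Second, this problem is solved by one Neumann series, with coefficients in any Banach algebra, commutative or not. Together these facts give a vanishing theorem on boxes (Proposition \ref{box}). Third, the monodromy of the covering is handled by the same proposition. Applied to the algebra of all bounded operators on $C(\hat G_{\mathfrak a})$, it shows that, over a box, holomorphic functions on $c_{\mathfrak a}X$ come from holomorphic functions on $\mathbb C^N$ with values in one fixed Banach algebra (Proposition \ref{ext}). A second application then treats $\mathcal A$.

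\begin{remark}
(1) The induction on the dimension of a box and the exhaustion argument follow Cartan's classical scheme \cite[Ch.~III, IV]{GrRe}. Lemma \ref{cousin} is an additive variant of a gluing device familiar in non-archimedean geometry; see Kiehl \cite{Ki} and Kedlaya and Liu \cite[\S2.7]{KL1}, and also the Cousin and Runge systems of \cite[Ch.~8]{LP}. Non-archimedean theorems A and B for pseudo-coherent sheaves appear in \cite[\S2.6]{KL2}. Deducing (A) from (B) by Nakayama's lemma is classical (cf.\ \cite{Siu}). Proposition \ref{ext} is a version of Oka's extension from a graph. The use of operator-valued sections in its proof is in the spirit of \cite{Bu,Lt,Lemp}. Partitions of unity along the fibre are used already in \cite{BK1}. What we contribute is the combination described above; no result of these works is assumed.

(2) In \cite{BK1} the algebra $\mathfrak a$ is self-adjoint, which ensures that $\mathcal O(c_{\mathfrak a}X)\cong\mathcal O_{\mathfrak a}(X)$. Our argument does not need this. It applies to every bundle over $X_0$ with compact Hausdorff fibre and locally constant transition maps, and it allows $U$ in Definition \ref{coh} to depend on $k$.
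\end{remark}

\section{An example}

There is a reason, besides brevity, to avoid topologies on sections.

\begin{example}
Take the covering $\mathbb C\to\mathbb C\setminus\{0\}$ and the algebra $\mathfrak a$ for which $\hat G_{\mathfrak a}$ is the one-point compactification $\mathbb Z\cup\{\infty\}$. Put $t(k)=(1+|k|)^{-1}$, $t(\infty)=0$. Each translate of $t$ is the product of $t$ and a nowhere vanishing continuous function. So the ideals $t\mathcal O$ defined in the trivializations form a sheaf $\mathcal I\subset\mathcal O$. Multiplication by $t$ is injective on $\mathcal O$, hence $\mathcal I$ and $\mathcal O/\mathcal I$ are coherent.

Over a disk, $\mathcal I$ contains every finitely supported function of $k\in\mathbb Z$. The function $\sqrt t$ is a uniform limit of these, but is not a section of $\mathcal I$. Thus the sections of $\mathcal I$ are not complete under locally uniform convergence, and the quotient seminorms do not separate the sections of $\mathcal O/\mathcal I$. In particular, the Fr\'echet structure asserted in Proposition 4.7 of the arXiv version of \cite{BK1} does not exist for all coherent sheaves. The proof below covers such sheaves too.
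\end{example}

\section{Structure of the fibrewise compactification}

\subsection{Holomorphic functions}
Write $E:=c_{\mathfrak a}X$ and $K:=\hat G_{\mathfrak a}$. We regard $X_0$ as a closed $n$-dimensional submanifold of $\mathbb C^N$ containing $0$, and $\bar p$ as a proper map $E\to\mathbb C^N$.

Since $j(G)$ is dense in $K$, a continuous function $f(z,\eta)$ on an open subset of a trivialization $U_0\times K$ is holomorphic exactly when it is holomorphic in $z$ for each $\eta$. In particular, $\mathcal O(U_0\times K)$ is the space of holomorphic maps $U_0\to C(K)$. A germ which does not vanish at $x$ is invertible, so $\mathcal O_x$ is a local ring.

\subsection{Pseudo-coherent sheaves}
Let $\mathcal R$ be a sheaf of unital, possibly noncommutative, rings on a topological space. All modules are right modules. An $\mathcal R$-module $\mathcal F$ is \emph{pseudo-coherent} if for each point and each $k\ge1$ there is an exact sequence
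\begin{equation}\label{res}
\mathcal R^{m_k}\to\dots\to\mathcal R^{m_1}\to\mathcal F\to0
\end{equation}
near that point. The property passes to restrictions to arbitrary subspaces. Coherent sheaves on $E$ are pseudo-coherent over $\mathcal O$.

A row $f=(f_1,\dots,f_l)$ of sections of $\mathcal F$ over a set $Z$ is a \emph{generating row on $Z$} if the map $\mathcal R^l|_Z\to\mathcal F|_Z$, $a\mapsto fa=\sum f_ia_i$, is onto on stalks. If $\mathcal F$ is locally finitely generated, a row that generates one stalk generates all nearby stalks. The next lemma is standard; its proof is recalled in the Appendix.

\begin{lemma}\label{kernel}
If $\mathcal F$ is pseudo-coherent, so is the kernel of any epimorphism $\mathcal R^l\to\mathcal F$.
\end{lemma}

\begin{proposition}\label{direct}
Let $\mathcal A$ be a pseudo-coherent $\mathcal O$-module on $E$. Then:
\begin{enumerate}
\item $H^q(E,\mathcal A)\cong H^q(\mathbb C^N,\bar p_*\mathcal A)$ for all $q\ge0$;
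\item the map $(\bar p_*\mathcal A)_{\bar p(x)}\to\mathcal A_x$ is onto for every $x\in E$;
\item $\bar p_*\mathcal A$ is pseudo-coherent over $\bar p_*\mathcal O$.
\end{enumerate}
\end{proposition}

This is proved in subsection \ref{directproof}.

\section{Proofs: preliminaries}

\subsection{Sheaf cohomology}
For a subset $Z$ we write $\mathcal F(Z)$ and $H^q(Z,\mathcal F)$ for the sections and the cohomology of $\mathcal F|_Z$. We call $\mathcal F$ \emph{acyclic on $Z$} if $H^q(Z,\mathcal F)=0$ for all $q\ge1$. Besides the Mayer--Vietoris sequence of two closed sets, we use the following general facts about sheaves on locally compact Hausdorff spaces (see \cite[Ch.~II]{Go}, \cite[Ch.~II]{KS}).

\begin{itemize}
\item[(S1)] For compact $Z$, $H^q(Z,\mathcal F)=\varinjlim H^q(U,\mathcal F)$ over the neighbourhoods $U$ of $Z$.
\item[(S2)] For a proper map $\phi:Y\to Y'$ one has $(R^q\phi_*\mathcal F)_w=H^q(\phi^{-1}(w),\mathcal F)$. If $\mathcal F$ is acyclic on all fibres, then $H^q(Y,\mathcal F)\cong H^q(Y',\phi_*\mathcal F)$.
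\item[(S3)] On a compact space, a module over the sheaf of continuous functions is soft (sections over closed sets extend), and hence acyclic.
\item[(S4)] Let $\mathcal F$ be a sheaf on $\mathbb C^N=\mathbb R^{2N}$ which is acyclic on every cube $Q_j:=[-j,j]^{2N}$, $j\ge1$. Then $H^q(\mathbb C^N,\mathcal F)=0$ for $q\ge2$, and $H^1(\mathbb C^N,\mathcal F)$ is the cokernel of
\[
\Delta:\prod_j\mathcal F(Q_j)\to\prod_j\mathcal F(Q_j),\qquad(\Delta u)_j=u_j-u_{j+1}|_{Q_j}.
\]
\end{itemize}
To see (S4), take a flabby resolution $\mathcal J^\bullet$ of $\mathcal F$ and pass to cohomology in the exact sequence $0\to\mathcal J^\bullet(\mathbb C^N)\to\prod\mathcal J^\bullet(Q_j)\overset{\Delta}{\to}\prod\mathcal J^\bullet(Q_j)\to0$.

\begin{lemma}\label{koszul}
Let $Z\subset\mathbb C^N$ be closed and let $\mathcal F$ be an acyclic $\mathcal O_{\mathbb C^N}|_Z$-module. Then for every $w\in Z$ the map
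\[
\mathcal F(Z)\to\mathcal F_w\Big/\sum_{i=1}^N(z_i-w_i)\mathcal F_w
\]
is onto.
\end{lemma}

\begin{proof}
Consider the Koszul complex $\mathcal C_k=\mathcal F\otimes_{\mathbb C}\Lambda^k\mathbb C^N$, $0\le k\le N$, of the functions $z_i-w_i$. Denote its cycles, boundaries and homology by $\mathcal Z_k$, $\mathcal B_k$, $\mathcal H_k$. Each $z_i-w_i$ annihilates $\mathcal H_k$, so $\mathcal H_k$ is concentrated at $w$ and is acyclic. The sheaves $\mathcal C_k$ are acyclic as well. The exact sequences
\[
0\to\mathcal B_k\to\mathcal Z_k\to\mathcal H_k\to0,\qquad
0\to\mathcal Z_k\to\mathcal C_k\to\mathcal B_{k-1}\to0
\]
show that if $\mathcal B_k$ is acyclic, then so are $\mathcal Z_k$ and $\mathcal B_{k-1}$. As $\mathcal B_N=0$, we get $H^1(Z,\mathcal B_0)=0$. Thus $\mathcal F(Z)\to\mathcal H_0(Z)$ is onto, which is the claim.
\end{proof}

\subsection{A Cousin problem}
A \emph{box} is a product of $2N$ compact intervals, possibly points, in $\mathbb R^{2N}=\mathbb C^N$. For a unital complex Banach algebra $R$, let $\mathcal O^R$ be the sheaf of holomorphic $R$-valued functions on $\mathbb C^N$. If $Q$ is a box, every element of $\mathcal O^R(Q)$ is a uniform limit on $Q$ of polynomials with coefficients in $R$. Indeed, write Cauchy's formula on a slightly larger product of rectangles, pass to Riemann sums, and apply Runge's theorem to each factor $(\zeta_i-z_i)^{-1}$.

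\begin{lemma}\label{cousin}
Let $Q$ be a box, $x$ one of the $2N$ real coordinates, and $t\in x(Q)$. Put $Q'=Q\cap\{x\le t\}$, $Q''=Q\cap\{x\ge t\}$ and $P=Q'\cap Q''$. Let $M$ be an $\mathcal O^R(P)$-module generated by each of two rows $f'\in M^l$, $f''\in M^m$. Then
\[
M=f'\,\mathcal O^R(Q')^l+f''\,\mathcal O^R(Q'')^m .
\]
\end{lemma}

\begin{proof}
We may assume that $x=\operatorname{Re}z_1$ and $t=0$. Given $s\in M$, write
\[
s=f'a,\qquad f'=f''T,\qquad f''=f'S,
\]
with a column $a$ and matrices $S,T$ over $\mathcal O^R(P)$. They are holomorphic near the closure of some open box $V=D\times W\supset P$, where $D=\{|x|<\delta,\ \operatorname{Im}z_1\in I\}$ is a rectangle and $W\subset\mathbb C^{N-1}$. Replacing the condition $|x|<\delta$ by $x<\delta$, respectively $x>-\delta$, we obtain open sets $V'\supset Q'$ and $V''\supset Q''$.

Let $H$ be the Banach space of bounded holomorphic maps $V\to R^l$. Fix a smooth function $\chi(x)$ equal to $0$ for $x\le-\delta/2$ and to $1$ for $x\ge\delta/2$. For $b\in H$ set
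\[
u(z_1,z')=\frac1\pi\int_D\frac{\partial\chi}{\partial\bar\zeta}(\zeta)\,\frac{b(\zeta,z')}{z_1-\zeta}\,dA(\zeta),\qquad(z_1,z')\in V'\cup V''.
\]
Then $u$ is holomorphic in $z'$, $\sup\|u\|\le C\|b\|$, and $\partial u/\partial\bar z_1=b\,\partial\chi/\partial\bar z_1$, the right side being extended by zero outside $V$. Therefore
\[
L'b:=\chi b-u\quad\text{and}\quad L''b:=(1-\chi)b+u
\]
are holomorphic on $V'$ and $V''$, respectively. On $V$ we have $L'b+L''b=b$, and $L''$ defines a bounded operator on $H$.

Choose a polynomial matrix $T_0$ so close to $T$ on $\bar V$ that the operator $b\mapsto S(T-T_0)L''b$ on $H$ has norm less than $1$. The Neumann series gives $b\in H$ with $b-S(T-T_0)L''b=a$. In $M$ we now have
\[
f'L'b+f''T_0L''b=f'L'b+f'L''b-f'S(T-T_0)L''b=f'a=s .
\]
Here $L'b$ is holomorphic near $Q'$ and $T_0L''b$ is holomorphic near $Q''$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

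Both theorems follow from two propositions, which are proved in subsections \ref{boxproof} and \ref{extproof}.

\begin{proposition}\label{box}
Let $\mathcal R$ be a sheaf of rings on a box $Q_0$, let $R$ be a unital Banach algebra, and let $\theta:\mathcal O^R|_{Q_0}\to\mathcal R$ be a unital ring homomorphism such that
\begin{equation}\label{onto}
\theta:\mathcal O^R(Q)\to\mathcal R(Q)\quad\text{is onto for every box }Q\subset Q_0 .
\end{equation}
Then for every pseudo-coherent $\mathcal R$-module $\mathcal F$ on $Q_0$:
\begin{enumerate}
\item $\mathcal F$ is acyclic on $Q_0$;
\item there is a row $f\in\mathcal F(Q_0)^l$ with $\mathcal F(Q)=f\,\mathcal R(Q)^l$ for all boxes $Q\subset Q_0$.
\end{enumerate}
\end{proposition}

For an open set $\Omega\subset\mathbb C^N$ meeting $X_0$, let $R_\Omega$ be the Banach algebra of bounded holomorphic functions on $\bar p^{-1}(\Omega)$, with the supremum norm. Define a ring homomorphism
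\begin{equation}\label{theta}
\theta:\mathcal O^{R_\Omega}|_\Omega\to\bar p_*\mathcal O|_\Omega,\qquad(\theta F)(y):=F(\bar p(y))(y).
\end{equation}
Expanding $F$ in a power series shows that $\theta F$ is indeed holomorphic.

\begin{proposition}\label{ext}
Every box $Q_0$ meeting $X_0$ has a neighbourhood $\Omega$ for which the homomorphism \eqref{theta} satisfies \eqref{onto} with $\mathcal R=\bar p_*\mathcal O$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\mathcal R=\bar p_*\mathcal O$ and $\mathcal F=\bar p_*\mathcal A$. By Propositions \ref{direct}(3) and \ref{ext}, Proposition \ref{box} applies to $\mathcal F$ on each cube $Q_j$. In view of Proposition \ref{direct}(1) and (S4), it remains to show that $\Delta$ is onto.

Let $f_j\in\mathcal F(Q_j)^{l_j}$ be the rows given by Proposition \ref{box}(2). On $Q_j$ we have $f_{j+1}=f_jT_j$ for some matrix $T_j$ over $\mathcal R(Q_j)$. For a column $h$ over $\mathcal R(Q_j)$, let $\|h\|_j$ be the supremum of the moduli of its entries on the compact set $\bar p^{-1}(Q_j)$. Note that $\mathcal R(Q_{j+1})$ is dense in $\mathcal R(Q_j)$ for $\|\cdot\|_j$. Indeed, apply Proposition \ref{ext} to $Q_{j+1}$, write $h\in\mathcal R(Q_j)$ as $\theta F$, and approximate $F$ on $Q_j$ by polynomials.

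Let $s_j\in\mathcal F(Q_j)$, $j\ge1$, be given. We construct $v_j\in\mathcal F(Q_j)$ recursively, starting with $v_1=0$. Write $s_j-v_j=f_{j+1}c_j$ with a column $c_j$ over $\mathcal R(Q_j)$. Choose a column $d_j$ over $\mathcal R(Q_{j+1})$ so close to $c_j$ that $e_j:=c_j-d_j$ satisfies
\[
\|T_iT_{i+1}\cdots T_je_j\|_i\le2^{-j}\qquad\text{for }1\le i\le j,
\]
and put $v_{j+1}=-f_{j+1}d_j$. Then $v_j-v_{j+1}=s_j-f_{j+1}e_j$ on $Q_j$.

The series $r_i:=\sum_{j\ge i}T_i\cdots T_je_j$ converges uniformly. It defines a column over $\mathcal R(\operatorname{int}Q_i)$, and $r_i=T_i(e_i+r_{i+1})$. Hence $f_ir_i=f_{i+1}e_i+f_{i+1}r_{i+1}$, so the sections $u_i:=v_i+f_ir_i$ satisfy $u_i-u_{i+1}=s_i$ on $\operatorname{int}Q_i$. Since $Q_i\subset\operatorname{int}Q_{i+1}$, the formula $u_i=s_i+u_{i+1}$ extends $u_i$ to $Q_i$. Thus $\Delta u=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
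Let $w=\bar p(x)$. By Theorem \ref{thmB} and Proposition \ref{direct}(1), the sheaf $\bar p_*\mathcal A$ is acyclic on $\mathbb C^N$. By Lemma \ref{koszul} and Proposition \ref{direct}(2), the global sections of $\mathcal A$ map onto $\mathcal A_x/\sum_i(z_i-w_i)\mathcal A_x$. The functions $z_i-w_i$ lie in the maximal ideal of $\mathcal O_x$, and $\mathcal A_x$ is finitely generated. Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{box}}\label{boxproof}
Through $\theta$, every $\mathcal R$-module is a module over $\mathcal O^R$, and hence over $\mathcal O_{\mathbb C^N}$. We begin with two remarks about a box $Q\subset Q_0$.

\smallskip
(i) \emph{If $\mathcal F$ is acyclic on $Q$, then it has a generating row on $Q$.}

Let $w\in Q$. By \eqref{onto} for the box $\{w\}$, the stalk $\mathcal F_w$ is generated over $\mathcal O^R_w$ by a finite row $e$. Lemma \ref{koszul} gives a row of sections over $Q$ whose germ at $w$ is $e(1+c)$, where $c$ is a square matrix over $\mathcal O^R_w$ with $c(w)=0$. As $1+c$ is invertible, this row generates $\mathcal F$ at $w$, and hence near $w$. By compactness, finitely many such rows together generate $\mathcal F$ on $Q$.

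\smallskip
(ii) \emph{If all pseudo-coherent $\mathcal R|_Q$-modules are acyclic and $f$ is a generating row of $\mathcal F$ on $Q$, then $\mathcal F(Q)=f\,\mathcal R(Q)^l=f\,\mathcal O^R(Q)^l$.}

The first equality holds because $H^1(Q,\Ker f)=0$ by Lemma \ref{kernel}. The second is \eqref{onto}.

\smallskip
The hypotheses pass to smaller boxes, so (2) follows from (1), (i) and (ii). We prove (1), for all pseudo-coherent modules at once, by induction on the real dimension of $Q_0$. For a point there is nothing to prove.

Otherwise, let $x$ be a real coordinate which is not constant on $Q_0$. For a compact interval $J\subset x(Q_0)$ put $Q(J)=Q_0\cap\{x\in J\}$, and write $Q(t)$ if $J=\{t\}$. Call $J$ \emph{good} if $\mathcal F$ has a generating row on $Q(J)$. Subintervals of good intervals are good. The induction hypothesis applies to each slice $Q(t)$, so by (i) there is a generating row on $Q(t)$. It extends to a generating row on a neighbourhood of $Q(t)$ in $Q_0$. By compactness, all sufficiently short intervals are good.

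Let $J'=[\alpha,t]$ and $J''=[t,\beta]$ be good, with generating rows $f'$ and $f''$. We claim that the restriction map
\begin{equation}\label{inj}
H^q(Q(J'\cup J''),\mathcal F)\to H^q(Q(J'),\mathcal F)\oplus H^q(Q(J''),\mathcal F)
\end{equation}
is injective for $q\ge1$. By the Mayer--Vietoris sequence, this holds for $q\ge2$ because $H^{q-1}(Q(t),\mathcal F)=0$. For $q=1$ we need $\mathcal F(Q(J'))\oplus\mathcal F(Q(J''))\to\mathcal F(Q(t))$ to be onto. By (ii), each of $f'$, $f''$ generates $\mathcal F(Q(t))$ over $\mathcal O^R(Q(t))$. So Lemma \ref{cousin} gives exactly this.

Next, \emph{if $J$ is good, then $\mathcal F$ is acyclic on $Q(J)$}. Indeed, a class $\xi\in H^q(Q(J),\mathcal F)$, $q\ge1$, vanishes on every slice. By (S1) and compactness, it vanishes over each interval of a sufficiently fine subdivision of $J$. Repeated use of \eqref{inj} gives $\xi=0$.

Consequently, for good $J'$ and $J''$ as above, the right side of \eqref{inj} is zero. So $\mathcal F$ is acyclic on $Q(J'\cup J'')$, and $J'\cup J''$ is good by (i). Since short intervals are good, the whole interval $x(Q_0)$ is good, and $\mathcal F$ is acyclic on $Q_0$. \qed

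\subsection{Proof of Proposition \ref{ext}}\label{extproof}
Let $B=C(K)$, and let $L$ be the Banach algebra of bounded linear operators on $B$. For $w\in X_0$ put $B_w=C(\bar p^{-1}(w))$. A trivialization of $E$ identifies $B_w$ with $B$, and two such identifications differ by a locally constant isometry. A section of $\bar p_*\mathcal O$ is the same as a family $h(w)\in B_w$ that is holomorphic in each trivialization.

For open $V\subset\mathbb C^N$, let $\mathcal P(V)$ consist of the families of bounded operators
\[
\sigma(w):B\to B_w,\qquad w\in V\cap X_0,
\]
which are holomorphic $L$-valued functions in each trivialization. Composition on the right makes $\mathcal P$ an $\mathcal O^L$-module.

This module is pseudo-coherent. It is zero off $X_0$. Near a point of $X_0$, take coordinates $\zeta$ in which $X_0=\{\zeta_{n+1}=\dots=\zeta_N=0\}$. There a trivialization identifies $\mathcal P$ with $\mathcal O^L/(\zeta_{n+1},\dots,\zeta_N)$. Power series expansion shows that the central elements $\zeta_{n+1},\dots,\zeta_N$ form a regular sequence in the stalks of $\mathcal O^L$ along $X_0$. So their Koszul complex is a finite free resolution of $\mathcal P$.

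Apply Proposition \ref{box} with $R=L$, $\mathcal R=\mathcal O^L|_{Q_0}$ and the identity homomorphism, for which \eqref{onto} is trivial. We obtain $\sigma_1,\dots,\sigma_l\in\mathcal P(Q_0)$ which generate $\mathcal P(Q)$ over $\mathcal O^L(Q)$ for every box $Q\subset Q_0$. Choose a bounded open set $\Omega\supset Q_0$ such that all $\sigma_i$ are defined near $\bar\Omega$. Then
\[
\tilde\sigma_i:B\to R_\Omega,\qquad(\tilde\sigma_iu)(y):=\bigl(\sigma_i(\bar p(y))u\bigr)(y),
\]
are bounded linear maps.

Now let $Q\subset Q_0$ be a box and $h\in(\bar p_*\mathcal O)(Q)$. Fix $\eta\in K$ and define $\tau\in\mathcal P(Q)$ by $\tau(w)u=u(\eta)h(w)$. Write $\tau=\sum\sigma_ia_i$ with $a_i\in\mathcal O^L(Q)$. Applying both sides to the constant function $\mathbf 1\in B$ gives $h(w)=\sum\sigma_i(w)a_i(w)\mathbf 1$. This says that $h=\theta F$, where
\[
F(z):=\sum_i\tilde\sigma_i\bigl(a_i(z)\mathbf 1\bigr)
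\]
belongs to $\mathcal O^{R_\Omega}(Q)$. \qed

\subsection{Proof of Proposition \ref{direct}}\label{directproof}
The sheaves $\bar p_*\mathcal O$ and $\bar p_*\mathcal A$ vanish off $X_0$. So let $w\in X_0$ and $Y=\bar p^{-1}(w)\cong K$. In a trivialization, continuous functions of $\eta\in K$ alone are holomorphic. Hence the restriction to $Y$ of any $\mathcal O$-module defined near $Y$ is a module over the sheaf of continuous functions on $Y$. By (S3) it is soft and acyclic. Together with (S2), this proves (1) and (2). It also shows that $\bar p_*$ is exact on $\mathcal O$-modules over any open set $\bar p^{-1}(V)$.

For (3), note that each stalk of $\mathcal A$ on $Y$ is finitely generated, and its generators extend to $Y$ by softness. By compactness, $\mathcal A$ has a generating row on $Y$. By (S1) and the properness of $\bar p$, this row extends to a generating row on $\bar p^{-1}(V)$ for some neighbourhood $V$ of $w$. The kernel of the resulting epimorphism $\mathcal O^{m_1}\to\mathcal A$ is pseudo-coherent by Lemma \ref{kernel}, so the argument applies to it in turn. After $k$ steps, shrinking $V$ each time, we have an exact sequence $\mathcal O^{m_k}\to\dots\to\mathcal O^{m_1}\to\mathcal A\to0$ on $\bar p^{-1}(V)$. Its direct image is the required resolution. \qed

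\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
This is Schanuel's argument. We work near a fixed point and shrink the neighbourhood as needed; in particular, every epimorphism onto $\mathcal R^m$ splits. Say that a module has \emph{type $k$} if it has a resolution \eqref{res} of length $k$ near the point, and that every module has type $0$. Thus type $k\ge1$ means being a quotient of some $\mathcal R^r$ by a submodule of type $k-1$.

If $\mathcal G$ has type $k$, then clearly so does $\mathcal G\oplus\mathcal R^m$. The converse also holds. Indeed, let $k\geq 1$ and let $\mathcal R^r\to\mathcal G\oplus\mathcal R^m$ be onto, with kernel $\mathcal N$ of type $k-1$. The first component $\mathcal R^r\to\mathcal G$ is onto, and its kernel is an extension of $\mathcal R^m$ by $\mathcal N$. This kernel is isomorphic to $\mathcal N\oplus\mathcal R^m$, so it has type $k-1$.

Now let $f:\mathcal R^l\to\mathcal F$ be onto. Given $k$, choose an epimorphism $g:\mathcal R^m\to\mathcal F$ with kernel of type $k$. The module $\{(a,b)\in\mathcal R^l\oplus\mathcal R^m:fa=gb\}$ projects onto $\mathcal R^m$ with kernel $\Ker f$, and onto $\mathcal R^l$ with kernel $\Ker g$. Hence $\Ker f\oplus\mathcal R^m\cong\Ker g\oplus\mathcal R^l$, and $\Ker f$ has type $k$.
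\end{proof}

\end{document}
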